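\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Sph{\mathbb{S}^2}
\newcommand\MM{\mathcal{M}}
\newcommand\CC{\mathcal{C}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\title{Acute triangulations, orthogonal circles, and cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim and Walsh proved that an abstract triangulation of $\Sph$ has an acute realization exactly when it is flag no-square. We study the space of all acute realizations of constant curvature, on an arbitrary closed surface. This space is non-empty exactly when the universal cover is flag no-square. If the Euler characteristic is non-positive, it is then an open cell. The proof uses coordinates in which acuteness is a linear condition, and it allows boundary and cone points. On the sphere the stronger conclusion is false: we construct flag no-square triangulations whose acute realizations, taken up to isometry, form a non-contractible space.
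\end{abstract}

\section{Introduction}\label{s:intro}

This paper concerns the different ways in which one triangulated surface can be made acute.

An \emph{abstract triangulation} of a surface $S$ is a simplicial complex $L$ homeomorphic to $S$. We write $V$ and $E$ for its sets of vertices and edges, and $\widetilde L$ for its universal cover. Suppose $S$ is closed and connected, and let $\kappa\in\{1,0,-1\}$ be the sign of $\chi(S)$. An \emph{acute realization} of $L$ is a choice of edge lengths that makes each face an acute triangle of curvature $\kappa$, with total angle $2\pi$ at each vertex. When $\kappa=0$ we fix the scale by requiring the squared lengths to sum to $1$. The acute realizations form a subspace $\MM(L)$ of $\R^E$. The constant curvature metric on $S$ is allowed to vary.

\begin{question}\label{q:main}
When is $\MM(L)$ non-empty, and what is its topology?
\end{question}

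A complex is \emph{flag} if any set of pairwise adjacent vertices spans a simplex, and \emph{no-square} if each $4$-cycle has a chord. For $S=\Sph$, the main theorem of Kim and Walsh \cite[Theorem 1.3, Corollary 1.4]{KW} answers the first half of the question. They show that $\MM(L)\ne\varnothing$ if and only if the right-angled Coxeter group of $L$ is one-ended and word-hyperbolic, or equivalently $L$ is flag no-square. They raise the second half in \cite[Section 10]{KW}, and ask in particular whether the space is connected.

The realizations that they construct are \emph{geometric}: the vertices are the centers of circles, and adjacent circles are orthogonal. The natural strengthening of their theorem would say that all acute realizations can be deformed, simultaneously, to geometric ones. Our main theorem proves this whenever $\chi(S)\le0$ and disproves it for the sphere.

\begin{theorem}\label{th:main}
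Let $L$ be an abstract triangulation of a closed connected surface $S$.
\begin{enumerate}
\item[(1)] $\MM(L)$ is non-empty if and only if $\widetilde L$ is flag no-square.
\item[(2)] If $\chi(S)\le0$ and $\widetilde L$ is flag no-square, then $\MM(L)$ is diffeomorphic to $\R^{|E|-|V|}$. It contracts onto its unique geometric point.
\item[(3)] There are infinitely many flag no-square triangulations $L$ of $\Sph$ for which $\MM(L)$ is not contractible. In fact its reduced homology with $\mathbb{F}_2$ coefficients is non-zero.
\end{enumerate}
\end{theorem}

The new content is in (2) and (3). Part (1) combines the theorem of Kim and Walsh with Thurston's theorem on circle patterns and an angle count.

\begin{example}
The seven-vertex torus is not flag, since its $1$-skeleton is a complete graph. Its universal cover is the triangular lattice, which is flag no-square. So its acute realizations form a copy of $\R^{14}$.
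\end{example}

We deduce (2) from a statement with boundary and arbitrary cone angles. Given $\kappa\in\{0,-1\}$ and $\Theta\colon V\to(0,\infty)$, define $\MM_\kappa(L,\Theta)$ as above, but with total angle $\Theta_v$ at $v$. For $I\subseteq V$, let $F_i(I)$ count the faces having exactly $i$ vertices in $I$, and put
\[
\Sigma(I)=\tfrac{\pi}{2}F_1(I)+\pi F_2(I)+\pi F_3(I).
\]
Call $\Theta$ \emph{admissible} if $\sum_{v\in I}\Theta_v<\Sigma(I)$ for each non-empty $I\subseteq V$, except that equality is required when $\kappa=0$ and $I=V$.

\begin{theorem}\label{th:cone}
Let $L$ be an abstract triangulation of a compact connected surface, possibly with boundary, and let $\kappa\in\{0,-1\}$. If $\Theta$ is admissible, then $\MM_\kappa(L,\Theta)$ is diffeomorphic to $\R^{|E|-|V|}$ and contains exactly one geometric point. Otherwise it is empty.
\end{theorem}

This applies to Euclidean cone metrics on the sphere. It also applies to convex polygons with prescribed corner angles and variable side lengths.

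Part (3) follows, by Smith theory, from a failure of connectedness in the presence of symmetry.

\begin{theorem}\label{th:sym}
For every large $k$ there is a flag no-square triangulation $L_k$ of $\Sph$ with $6k+26$ vertices, and an action of $G=(\mathbb{Z}/2\mathbb{Z})^2$ on $L_k$, such that the space $\MM(L_k)^G$ of $G$-invariant acute realizations is disconnected.
\end{theorem}

Let $\mathcal{A}(L)\subseteq(\Sph)^V$ be the space of acute triangulations of the unit sphere that realize $L$, as in \cite{KW}. Normalizing the position of one face gives $\mathcal{A}(L)\cong O(3)\times\MM(L)$, so the K\"unneth formula yields the following.

\begin{corollary}\label{cor:O3}
For large $k$, the space $\mathcal{A}(L_k)$ is non-empty and is not homotopy equivalent to $O(3)$.
\end{corollary}

We do not settle whether $\MM(L)$ is always connected when $S=\Sph$.

Section~\ref{s:history} discusses earlier work, and Section~\ref{s:prelim} collects the results that we quote. Section~\ref{s:key} introduces the linear coordinates and the deformation on which the positive results rest. Theorem~\ref{th:cone} and parts (1) and (2) of Theorem~\ref{th:main} are proved in Section~\ref{s:proof}. Section~\ref{s:sphere} treats the sphere, and Section~\ref{s:further} lists what remains open.

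\section{Acute triangulations and their spaces}\label{s:history}

Two lines of work meet in Question~\ref{q:main}: existence with fixed combinatorics, and the topology of realization spaces.

On the side of existence, Maehara \cite{Maehara} characterized the triangulated disks that are acute in the plane, and Kim and Walsh \cite{KW} treated the sphere and planar surfaces. Both use orthogonal circles. Circle patterns on closed surfaces of non-positive curvature are due to Thurston \cite[Chapter 13]{Thurston}; see also \cite{MR,CL}. Colin de Verdi\`ere and Marin \cite{CM} constructed acute triangulations of closed Riemannian surfaces, without prescribing the combinatorics.

On the side of topology, Bloch, Connelly and Henderson \cite{BCH} showed that the geodesic triangulations of a convex polygon with given combinatorics form a cell. Luo, Wu and Zhu determined the homotopy type of the analogous space for a fixed negatively curved surface \cite{LWZ1} and for a fixed flat torus \cite{LWZ2}; see also \cite{EL,LRWZ}. For the sphere, they proved that a non-empty space of oriented Delaunay triangulations is homotopy equivalent to $SO(3)$ \cite{LWZ3}. A recent preprint of Cerf \cite{Cerf} reaches the same conclusion for all oriented geodesic triangulations. Corollary~\ref{cor:O3} shows that the acute condition breaks this pattern. We know of no earlier determination of the topology of the spaces in Theorems~\ref{th:main} and~\ref{th:cone}.

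The monotonicity and degeneration arguments of Sections~\ref{s:key} and~\ref{s:proof} follow Thurston. In his setting a radius is attached to each vertex. A general acute triangulation has a radius at each \emph{corner}, and the radii around one vertex need not agree. What we add is a way to vary all these corner radii together, so that his arguments apply to every acute triangulation.

\section{Preliminaries}\label{s:prelim}

\subsection{Spherical triangles}
Points of $\Sph$ are unit vectors, and $|xy|$ is spherical distance. In a spherical triangle $xyz$, the law of cosines shows that the angle at $x$ is acute if and only if
\begin{equation}\label{e:acute}
\ip yz>\ip xy\ip xz .
\end{equation}
The sides of an acute triangle are shorter than $\pi/2$ \cite[Corollary 4.2]{KW}, so these inner products are then positive. The four-part formula
\begin{equation}\label{e:four}
\cot|xz|\,\sin|xy|=\cos|xy|\,\cos\angle x+\sin\angle x\,\cot\angle y
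\end{equation}
shows that the angle at $y$ is acute if and only if $\cot|xz|>\cos\angle x\,\cot|xy|$. In particular, an isosceles triangle with legs shorter than $\pi/2$ has acute base angles. If the sides are shorter than $\pi/2$, then the angles at $y$ and $z$ are both acute exactly when the foot of the perpendicular from $x$ lies strictly between $y$ and $z$.

\subsection{Symmetric realizations}

\begin{lemma}\label{lem:geom}
Let $L$ be a flag no-square triangulation of $\Sph$, and $G$ a group of automorphisms of $L$. Then $L$ has a $G$-invariant acute realization for which there are numbers $h_v\in(0,1)$ with $\ip vw=h_vh_w$ on every edge $vw$.
\end{lemma}

\begin{proof}
By Andreev's theorem \cite{Andreev,RHD}, there is a compact right-angled polyhedron $P\subseteq\mathbb{H}^3$ dual to $L$, unique up to isometry. So the finite group $G$ acts on $P$ by isometries, and it fixes an interior point $O$. By \cite[Lemma 4.6]{KW}, the directions of the perpendiculars from $O$ to the faces are the vertices of an acute realization of $L$. Let $d_v$ be the distance from $O$ to the face $v$. In the hyperboloid model centered at $O$, this face has unit normal $(\sinh d_v,\,v\cosh d_v)$. Adjacent normals are orthogonal, so $h_v=\tanh d_v$ works.
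\end{proof}

\begin{theorem}[Smith]\label{th:smith}
Suppose a finite $2$-group acts smoothly on a manifold whose reduced $\mathbb{F}_2$-homology vanishes. Then the reduced $\mathbb{F}_2$-homology of the fixed set vanishes. In particular, the fixed set is connected.
\end{theorem}

See \cite[Section VII.10]{Brown} for actions on finite-dimensional complexes, and \cite{Illman} for the equivariant triangulation of a smooth action.

\section{Key ingredients of the proof}\label{s:key}

In this section $\kappa\in\{0,-1\}$, and $L$ triangulates a compact connected surface.

\subsection{Linear coordinates}
Record a length $d$ by the number
\[
\ell=d^2\quad(\kappa=0),\qquad \ell=\log\cosh d\quad(\kappa=-1).
\]
In both geometries, the Pythagorean theorem says that $\ell$ of a hypotenuse is the sum of $\ell$ of the legs. For a triangle $ABC$ with opposite sides $a,b,c$, define the \emph{corner weights} $\rho_A=(\ell_b+\ell_c-\ell_a)/2$, and similarly $\rho_B$ and $\rho_C$. Thus $\ell_a=\rho_B+\rho_C$. The law of cosines becomes
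\begin{equation}\label{e:cos}
\cos A=\frac{f(\rho_A)}{\sqrt{f(\rho_A+\rho_B)\,f(\rho_A+\rho_C)}},\qquad
f(s)=\begin{cases}s&(\kappa=0),\\ 1-e^{-2s}&(\kappa=-1).\end{cases}
\end{equation}
Positive weights imply the triangle inequalities for $a,b,c$. So acute triangles correspond exactly to triples of positive weights.

\begin{lemma}\label{lem:tri}
The angles of an acute triangle depend on its weights as follows.
\begin{enumerate}
\item[(1)] $\partial B/\partial\rho_A$ and $\partial C/\partial\rho_A$ are positive. The derivative $\partial(A+B+C)/\partial\rho_A$ is zero if $\kappa=0$ and negative if $\kappa=-1$.
\item[(2)] If all weights are multiplied by $t\in(0,1)$, then no angle decreases.
\item[(3)] If $\rho_A\to0$ while $\rho_B$ stays away from $0$, then $A\to\pi/2$. If $\kappa=-1$ and $\rho_A\to\infty$, then $A\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The altitude from $A$ meets the interior of the side $BC$. Move $A$ outward along it, so that $\ell$ of the altitude increases by $s$. By Pythagoras, $\ell_b$ and $\ell_c$ both increase by $s$, while $\ell_a$ is unchanged. So this motion adds $s$ to $\rho_A$ and fixes the other weights. It increases $B$, $C$ and the area at positive rates. Now apply Gauss--Bonnet.

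(2) This is clear for $\kappa=0$. For $\kappa=-1$, the function $sf'(s)/f(s)=2s/(e^{2s}-1)$ is decreasing. Hence $f(ts)/f(ts')$ increases with $t$ whenever $s<s'$. By \eqref{e:cos}, so does $\cos A$.

(3) By \eqref{e:cos} we have $\cos^2A\le f(\rho_A)/f(\rho_B)$. For $\kappa=-1$ we also have $\cos A\ge f(\rho_A)$.
\end{proof}

\subsection{Raising vertices}
Let $\CC\subseteq\R^E$ be the set of vectors $\ell$ for which all corner weights are positive. This is an open convex cone, and it parametrizes the acute metrics on $L$ with unrestricted cone angles. Write $\theta_v(\ell)$ for the total angle at $v$, and $|\ell|=\sum_e\ell_e$.

For $x\in\R^V$ define $\hat x\in\R^E$ by
\[
\hat x_{vw}=x_v+x_w .
\]
Adding $\hat x$ to $\ell$ adds $x_v$ to every corner weight at $v$. In particular, $\ell+\hat x\in\CC$ whenever $\ell\in\CC$ and $x\ge0$. The vectors $\hat x$ form a subspace $W$ of dimension $|V|$. The points of $\CC\cap W$ are the $\hat x$ with $x>0$. By Pythagoras these are exactly the geometric metrics, with $x_v$ recording the radius of the circle at $v$.

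For $\ell\in\CC$, let $J=J(\ell)$ be the matrix $J_{vw}=\partial\theta_v(\ell+\hat x)/\partial x_w$ at $x=0$. It need not be symmetric.

\begin{lemma}\label{lem:J}
For $v\neq w$, the entry $J_{vw}$ is positive if $vw$ is an edge and zero otherwise. If $\kappa=-1$, the columns of $J$ have negative sums and $J$ is invertible. If $\kappa=0$, the columns have sum zero, the kernel is spanned by a positive vector, and the image is the hyperplane of vectors with sum zero.
\end{lemma}

\begin{proof}
The signs and the column sums come from Lemma~\ref{lem:tri}(1). For $\kappa=-1$, the matrix is strictly diagonally dominant by columns. For $\kappa=0$ and large $\lambda$, the matrix $\mathrm{Id}+J/\lambda$ is non-negative and irreducible, with column sums $1$. The Perron--Frobenius theorem gives the kernel, and the image follows by dimension.
\end{proof}

\begin{lemma}\label{lem:unique}
Suppose $\ell$ and $\ell+\hat x$ lie in $\CC$ and have the same total angles. If $\kappa=0$, suppose also that $|\hat x|=0$. Then $x=0$.
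\end{lemma}

\begin{proof}
If $x\ne0$, then after exchanging the two metrics we may assume that $I=\{v:x_v>0\}$ is non-empty. If $\kappa=0$, then $I\ne V$. Go from $\ell$ to $\ell+\hat x$ by first raising the coordinates in $I$ and then lowering the others. This path stays in $\CC$, by convexity.

By Lemma~\ref{lem:J}, the sum $\sum_{v\in I}J_{vw}$ is non-negative for $w\notin I$ and non-positive for $w\in I$. It is negative for some $w\in I$, because either $\kappa=-1$ or some edge leaves $I$. Hence $\sum_{v\in I}\theta_v$ strictly decreases along the path, a contradiction.
\end{proof}

\section{Proof of Theorems~\ref{th:cone} and~\ref{th:main}(1),(2)}\label{s:proof}

The first proposition is the orthogonal case of Thurston's theorem. We include its short proof in the generality that we need.

\begin{proposition}\label{p:thurston}
If $\MM_\kappa(L,\Theta)$ is non-empty, then $\Theta$ is admissible. If $\Theta$ is admissible, then $\MM_\kappa(L,\Theta)$ contains a geometric point.
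\end{proposition}

\begin{proof}
In an acute face, one angle is less than $\pi/2$ and two angles sum to less than $\pi$. All three sum to $\pi$ if $\kappa=0$, and to less than $\pi$ if $\kappa=-1$. For a non-empty proper subset $I$, some face has one or two vertices in $I$. This proves the first assertion.

The admissible vectors form a convex set $\Omega$, which is open in $\R^V$ if $\kappa=-1$ and open in a hyperplane if $\kappa=0$. Let $X$ be the set of $x>0$, with the condition $|\hat x|=1$ added if $\kappa=0$. By Lemma~\ref{lem:J}, the map $x\mapsto\theta(\hat x)$ is a local diffeomorphism $X\to\Omega$. It suffices to show that it is proper, since it is then onto.

Take a sequence leaving every compact subset of $X$, and pass to a subsequence along which each coordinate converges in $[0,\infty]$. If some $x_v\to\infty$, then $\kappa=-1$ and $\theta_v\to0$. Otherwise $I=\{v:x_v\to0\}$ is non-empty, and $I\ne V$ if $\kappa=0$. By Lemma~\ref{lem:tri}(3), in a face not contained in $I$ each angle at a vertex of $I$ tends to $\pi/2$. A face contained in $I$ has area tending to $0$, so its angle sum tends to $\pi$. Therefore $\sum_{v\in I}\theta_v\to\Sigma(I)$. In both cases the images leave every compact subset of $\Omega$.
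\end{proof}

\begin{proposition}\label{p:star}
Let $\Theta$ be admissible. The projection $\R^E\to\R^E/W$ maps $\MM_\kappa(L,\Theta)$ diffeomorphically onto an open set $U$ that is star-shaped about $0$.
\end{proposition}

\begin{proof}
The set $\MM_\kappa(L,\Theta)$ is a level set of $\theta$ if $\kappa=-1$, and of $(\theta,|\cdot|)$ if $\kappa=0$. In both cases the map takes values in an affine space of dimension $|V|$. By Lemma~\ref{lem:J}, its derivative restricts to an isomorphism on $W$. So the level set is a submanifold whose tangent spaces are complementary to $W$, and the projection is a local diffeomorphism on it. The projection is injective there by Lemma~\ref{lem:unique}. Its image $U$ contains $0$ by Proposition~\ref{p:thurston}.

Let $\ell\in\MM_\kappa(L,\Theta)$ and $0<t<1$. It remains to find $x$ with $t\ell+\hat x\in\MM_\kappa(L,\Theta)$.

\emph{Case 1.} $\kappa=-1$.

Consider the closed set $Y=\{x\ge0:\theta_v(t\ell+\hat x)\ge\Theta_v\text{ for all }v\}$. It contains $0$ by Lemma~\ref{lem:tri}(2), and it is bounded by Lemma~\ref{lem:tri}(3). Choose $x\in Y$ maximizing $\sum_vx_v$. If the inequality at $v$ were strict, we could increase $x_v$ slightly and stay in $Y$, because no other total angle would decrease. So equality holds at every vertex.

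\emph{Case 2.} $\kappa=0$.

Here $\theta(t\ell)=\Theta$. For $\ell'\in\CC$, let $\xi(\ell')$ be the positive vector in $\ker J(\ell')$ normalized by $|\hat\xi|=1$. It depends smoothly on $\ell'$. Solve
\[
\dot x=\xi(t\ell+\hat x),\qquad x(0)=0 .
\]
The total angles are constant along the solution. At time $s$ we have $x\ge0$ and $|\hat x|=s$. So up to time $1-t$ the point $t\ell+\hat x$ stays in a compact subset of $\CC$, and the solution exists that long. At that time $|t\ell+\hat x|=1$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cone}]
An open star-shaped subset of a real vector space is diffeomorphic to the whole space \cite{GT}. The geometric points are those that project to $0$. So the theorem follows from Propositions~\ref{p:thurston} and~\ref{p:star}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(1),(2)]
For the sphere, (1) is \cite[Corollary 1.4]{KW}. For the projective plane, an acute realization lifts to the sphere. Conversely, Lemma~\ref{lem:geom} gives a realization of $\widetilde L$ invariant under the deck involution, and this descends to $L$.

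Now let $\chi(S)\le0$. By Theorem~\ref{th:cone}, it suffices to show that $\Theta\equiv2\pi$ is admissible if and only if $\widetilde L$ is flag no-square. The contraction in (2) is then scaling in $U$. Let $L_I$ be the full subcomplex on $I$. It has $(F_2+3F_3)/2$ edges and $F_3$ faces, so
\[
\Sigma(I)-2\pi|I|=\tfrac\pi2F_1(I)-2\pi\chi(L_I).
\]
The condition for $I=V$ holds by the choice of $\kappa$. The remaining conditions read
\begin{equation}\label{e:comb}
F_1(I)>4\chi(L_I).
\end{equation}

Suppose $\Theta$ is admissible. Then $L$ has an acute realization. Lifting it and counting angles as before gives \eqref{e:comb} for each finite non-empty set of vertices of the plane $\widetilde L$. If $\widetilde L$ is not flag no-square, then it has a full subcomplex $\gamma$ that is a cycle of length $3$ or $4$. Let $I$ be the set of vertices inside $\gamma$. Since $\gamma$ is full, the open disk that it bounds deformation retracts onto the full subcomplex on $I$, which therefore has Euler characteristic $1$. A face with exactly one vertex in $I$ has its opposite edge on $\gamma$, so $F_1(I)\le4$. This contradicts \eqref{e:comb}.

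Conversely, suppose $\widetilde L$ is flag no-square and \eqref{e:comb} fails for a non-empty proper subset $I$. Both sides are additive over components, so we may assume $L_I$ is connected. Its regular neighborhood $K$ is a connected surface with boundary, and so $\chi(K)\in\{0,1\}$. Push $\partial K$ away from $L_I$ across the faces that it meets. This turns its components into closed edge paths that avoid $I$, of total length $F_1(I)$.

If $\chi(K)=0$, then $F_1(I)=0$. Each component of $\partial K$ then encircles a single vertex outside $K$. Hence $S$ is $K$ with disks attached, contradicting $\chi(S)\le0$.

If $\chi(K)=1$, then $K$ is a disk. Lifting it, we obtain a closed edge path in $\widetilde L$ of length at most $4$ that winds once around a vertex not on the path. But in a flag no-square complex, such a short path is null-homotopic within the full subcomplex on its own vertices. This is again a contradiction.
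\end{proof}

\begin{remark}\label{r:sphere}
The set $U$ is invariant under automorphisms of $L$ that preserve $\Theta$, and they act linearly on it. So the invariant realizations also form a cell, in contrast with Theorem~\ref{th:sym}. On the sphere, acuteness is still linear in the coordinate $-\log\cos d$. The proof breaks down because the columns of $J$ have positive sums.
\end{remark}

\section{The sphere}\label{s:sphere}

We construct triangulations whose symmetric realizations can be trapped near one degenerate configuration. A long strip of triangles forces a pentagon to be tiny. The tiny pentagon forces certain edges to have length nearly $\pi/2$, and this in turn keeps the strip from relaxing.

\subsection{The triangulations $L_k$}
Let $e_1,e_2,e_3$ be the standard basis, and measure longitude from $e_1$ toward $e_2$. Call $e_3^\perp\cap\Sph$ the \emph{equator} and $e_2^\perp\cap\Sph$ the \emph{vertical circle}. Let $G$ be generated by the reflection $v\mapsto\bar v$ in the equator and the reflection $v\mapsto v'$ in the vertical circle.

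For $k\ge3$, the vertices of $L_k$ in the quarter $\ip x{e_2},\ip x{e_3}\ge0$ are the following:
\begin{itemize}
\item $u_1,u_2,u_3,a,m$, in this order along the equator;
\item $n_0,c,z_1,\dots,z_k$, in this order along the vertical circle;
\item $n_1,b,p_0,\dots,p_k$, in the interior.
\end{itemize}
The faces are the images under $G$ of
\begin{gather*}
n_0u_1u_1',\quad n_0n_1u_1,\quad n_1u_1u_2,\quad n_1p_0u_2,\quad p_0u_2u_3,\quad cn_0n_1,\quad cn_1p_0,\quad cp_0p_0',\\
p_0u_3b,\quad u_3b\bar b,\quad ab\bar b,\quad abp_k,\quad amp_k,\quad mp_kz_k,\quad mz_k\bar z_k,\quad z_1p_0p_0',\\
bp_{j-1}p_j\ \text{ and }\ z_jp_{j-1}p_j\quad(1\le j\le k),\qquad p_jz_jz_{j+1}\quad(1\le j<k).
\end{gather*}
See Figure~\ref{fig:L}. This is a triangulation of the sphere with $6k+26$ vertices.

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[scale=1,font=\small]
\coordinate (u1) at (1,0);\coordinate (u2) at (2.5,0);\coordinate (u3) at (4,0);
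\coordinate (a) at (8,0);\coordinate (m) at (10,0);
\coordinate (n0) at (0,3);\coordinate (c) at (2.2,3);
\coordinate (z1) at (5,3);\coordinate (z2) at (7.5,3);\coordinate (z3) at (11,3);
\coordinate (n1) at (1.6,1.9);\coordinate (p0) at (3.6,2);\coordinate (p1) at (5.8,2);
\coordinate (p2) at (7.6,2);\coordinate (p3) at (9,1.5);\coordinate (b) at (6,0.8);
\draw[dashed,gray] (0,0) rectangle (11,3);
\draw[thick] (0,0)--(u3) (a)--(m) (n0)--(c) (z1)--(z3)--(11,0);
\draw[thick] (n0)--(u1)--(n1)--(n0) (u2)--(n1)--(c)--(p0)--(n1) (u2)--(p0)--(u3)--(b)--(p0);
\draw[thick] (p0)--(p1)--(p2)--(p3) (p1)--(b)--(p2) (p3)--(b)--(a)--(p3)--(m)--(z3)--(p3);
\draw[thick] (p0)--(z1)--(p1)--(z2)--(p2)--(z3) (p0)--(3.6,3) (b)--(6,0);
\foreach \p in {u1,u2,u3,a,m,n0,c,z1,z2,z3,n1,p0,p1,p2,p3,b} \fill (\p) circle (1.7pt);
\node[below] at (0,0) {$e_1$};\node[below] at (11,0) {$-e_1$};
\node[below] at (u1) {$u_1$};\node[below] at (u2) {$u_2$};\node[below] at (u3) {$u_3$};
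\node[below] at (a) {$a$};\node[below] at (m) {$m$};
\node[above] at (n0) {$n_0$};\node[above] at (c) {$c$};\node[above] at (z1) {$z_1$};
\node[above] at (z2) {$z_2$};\node[above] at (z3) {$z_3$};
\node at (1.25,1.75) {$n_1$};\node at (3.15,1.75) {$p_0$};\node at (5.55,1.78) {$p_1$};
\node at (7.65,1.72) {$p_2$};\node at (9.42,1.42) {$p_3$};\node at (5.82,0.48) {$b$};
\end{tikzpicture}
\end{center}
\caption{A quarter of $L_3$. The bottom side is the equator, and the other three sides form half of the vertical circle.}\label{fig:L}
\end{figure}

In a realization $T\in\MM(L_k)^G$, each generator of $G$ acts by an orientation-reversing isometry with fixed points, hence by a reflection. The two reflections commute. So $T$ can be placed on $\Sph$ in a unique way so that $G$ acts as above, the listed vertices lie in the stated quarter, and $e_1$ is the midpoint of $u_1u_1'$. We always use this position. Put
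\[
N=e_3,\quad A=\frac{e_1+e_2}{\sqrt2},\quad M=\frac{e_2-e_1}{\sqrt2},\quad Q=\frac{M+N}{\sqrt2},\quad Z=\frac{e_3-\sqrt2\,e_1}{\sqrt3}.
\]
The points $A,Q,Z$ lie on a great circle perpendicular to the meridian $NM$. The angle $\angle ZM\bar Z$ is right, and the angles of $MQZ$ and $MZ\bar Z$ at $Z$ equal $\pi/3$. We assign \emph{targets} to ten vertices:
\[
n_0,n_1,p_0\mapsto N,\qquad u_2,u_3,b,a\mapsto A,\qquad p_k\mapsto Q,\qquad m\mapsto M,\qquad z_k\mapsto Z.
\]
Let $\epsilon(T)$ be the largest distance from one of these vertices to its target. This is a continuous function on $\MM(L_k)^G$.

\subsection{A barrier}

\begin{lemma}\label{lem:barrier}
Fix a sufficiently small $\delta>0$. If $T_k\in\MM(L_k)^G$ and $\epsilon(T_k)\le\delta$ along a sequence $k\to\infty$, then $\epsilon(T_k)\to0$.
\end{lemma}

\begin{proof}
We may pass to subsequences, so assume that the ten vertices converge. The constants in $O(\delta)$ below are absolute.

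\emph{Step 1. The fan at $b$.} Let $\Delta_j=\angle p_{j-1}bp_j$, let $\tau_j=\Delta_1+\dots+\Delta_j$, and let $s_j=\cot|bp_j|>0$. For a suitable unit-speed parametrization $w$ of the great circle orthogonal to $b$, each $p_j$ is a positive multiple of
\[
y_j=w(\tau_j)+s_jb .
\]
The faces $bp_{j-1}p_j$ have the same orientation as $ap_km$, which is close to $AQM$. Hence $w(\tau)$ is $O(\delta)$-close to $N\cos\tau+M\sin\tau$, together with its derivative. Since $0<\tau_k<2\pi$, we get $\tau_k=\pi/4+O(\delta)$. Also $s_0=O(\delta)$.

By \eqref{e:four}, we have $s_j\cos\Delta_j<s_{j-1}$ and $s_{j-1}\cos\Delta_j<s_j$. Since $\prod_{i\le j}\cos\Delta_i\ge\cos\tau_j>1/2$, it follows that
\begin{equation}\label{e:fan}
s_j\le2s_0,\qquad |s_j-s_{j-1}|\le s_0\Delta_j^2 .
\end{equation}
So every $p_j$ is within $O(\delta)$ of the arc $NQ$. The derivative of $\ip{w}{e_2}$ is at least $1/3$ on $[0,\tau_k]$. By \eqref{e:fan}, the numbers $\ip{y_j}{e_2}$ therefore increase with $j$.

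\emph{Step 2. $p_0\to N$.} Choose $j=j(k)$ with $2\le j\le k-1$ and $\Delta_j\le\tau_k/(k-2)$. Then $|p_{j-1}p_j|\to0$. Along a subsequence, this edge converges to a point $p$ and its direction converges to a unit vector $t\perp p$.

The feet of $p_{j-1}$ and $p_j$ on the vertical circle lie in the edges $z_{j-1}z_j$ and $z_jz_{j+1}$. So $z_j$ lies between these feet, and it converges to the foot $z$ of $p$. The faces $bp_{j-1}p_j$ and $z_jp_{j-1}p_j$ are acute at both ends of the shrinking edge. Hence $t$ is orthogonal to $z$ and to $b_\infty=\lim b$.

If $p\ne z$, then $e_2$ is in the span of $p$ and $z$. In that case $b_\infty,e_2,p$ are all orthogonal to $t$. This is impossible, as $\det(b_\infty,e_2,p)\ge1/2-O(\delta)$. So $p$ lies on the vertical circle, and Step 1 gives $\ip{p_0}{e_2}\to0$. The face $p_0u_2u_3$ is acute, so the longitude of $p_0$ lies between those of $u_2$ and $u_3$. It is thus $\pi/4+O(\delta)$, and $p_0\to N$.

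\emph{Step 3. The pentagon.} Apply \eqref{e:acute} at $n_1$ in the face $n_1p_0u_2$. Since $\ip{p_0}{u_2}\to0$, we get $\ip{n_1}{u_2}\to0$. The longitude of $n_1$ lies between those of $u_1$ and $u_2$, so $n_1\to N$. Next, \eqref{e:acute} at $n_0$ in $n_0n_1u_1$ gives $\ip{n_0}{u_1}\to0$, and so $n_0\to N$.

Thus the pentagon $p_0n_1n_0n_1'p_0'$ formed by the five faces at $c$ shrinks to $N$, and its angle sum tends to $3\pi$. Its angles at $p_0$ and $p_0'$ exceed the base angles of the acute face $cp_0p_0'$, so they sum to more than $\pi/2$. Outside the pentagon there are exactly three faces at $n_1$, and three at $n_0$. So its angle at $n_1$ exceeds $\pi-\angle u_1n_1u_2$, and its angle at $n_0$ exceeds $\pi-\angle u_1n_0u_1'$. The sum $2\angle u_1n_1u_2+\angle u_1n_0u_1'$ tends to twice the limiting longitude of $u_2$. Adding up the five angles, we find that this longitude is at least $\pi/4$.

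\emph{Step 4. Rigidity.} Apply \eqref{e:acute} at $b$ in $p_0u_3b$ to get $\ip{p_0}{b}\to0$. So $b$ tends to the equator, and $\ip b{p_k}\to0$ by \eqref{e:fan}. Applying \eqref{e:acute} at $a$ in $abp_k$ and at $m$ in $amp_k$, we get $\ip a{p_k}\to0$ and $\ip am\to0$.

Write $q$ for the limit of $p_k$ and $z$ for the limit of $z_k$. The limits of $a$ and $b$ are near $A$, lie on the equator, and are orthogonal to $q$. So they coincide. Their longitude $\phi$ is at least $\pi/4$ by Step 3. The limit $m_\infty$ of $m$ has longitude $\phi+\pi/2$, and $q$ lies on its meridian, at some latitude $\lambda$.

The equator bisects the faces $ab\bar b$ and $mz_k\bar z_k$, so
\begin{align*}
\pi&=\tfrac12\angle ba\bar b+\angle bap_k+\angle p_kam,\\
\pi&=\tfrac12\angle z_km\bar z_k+\angle amp_k+\angle p_kmz_k .
\end{align*}
By acuteness, $\angle p_kam$ and $\angle p_kmz_k$ exceed $\pi/4$. In the limit this gives $\lambda\ge\pi/4$ and $\angle qm_\infty z\ge\pi/4$.

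The vertex $p_k$ has degree five, and $\angle ap_kb\to0$. So its other four angles tend to $\pi/2$. Hence the triangles $m_\infty qz$ and $Nqz$ have right angles at $q$. The angle of the second at $N$ is $\pi/2-\phi$. Computing $\tan|qz|$ in both triangles gives
\[
\sin\lambda\le\sin\lambda\,\tan\angle qm_\infty z=\tan|qz|=\cos\lambda\,\cot\phi\le\cos\lambda .
\]
It follows that $\lambda=\phi=\pi/4$. Therefore $a,b,m,p_k,z_k$ converge to their targets. So do $u_2$ and $u_3$, whose limiting longitudes lie between $\pi/4$ and $\phi$.
\end{proof}

\subsection{A realization behind the barrier}

The inequalities of Step 4 leave no room in the limit. Before the limit there is a little room, because $|am|$ can be less than $\pi/2$.

\begin{lemma}\label{lem:exist}
For all large $k$ there is $T_k\in\MM(L_k)^G$, with $\epsilon(T_k)\to0$.
\end{lemma}

\begin{proof}
Put $\eta=2\sqrt2\cdot4^{-k}$ and $\sigma=\eta^{3/2}$, so that $\eta^2\ll\sigma\ll\eta$. Asymptotic notation refers to $k\to\infty$. We place the listed vertices and extend by symmetry. Every isosceles triangle below has legs shorter than $\pi/2$, so it is acute once its apex angle is.

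\emph{Step 1. The tip.} Place $p_0$ at distance $\eta$ from $N$, with longitude $\pi/4+2\sigma$. Place $u_2$ and $u_3$ on the equator at longitudes $\pi/4+\sigma$ and $\pi/4+3\sigma$. Place $b$ near $A$ at longitude $\pi/4+4\sigma$, with $|p_0b|=|p_0u_3|$. Its latitude $h$ satisfies
\[
\sin\eta\cos h\cos2\sigma+\cos\eta\sin h=\sin\eta\cos\sigma,
\]
so $h\sim\frac32\eta\sigma^2$. The faces $p_0u_2u_3$, $p_0u_3b$ and $u_3b\bar b$ are isosceles with small apex angles.

Place $c$ on the vertical circle near $N$, with $|cu_2|=|p_0u_2|$. In the tangent plane at $N$, rescaled by $1/\eta$, we have $c\to(\sqrt2,0)$ and $p_0\to(1/\sqrt2,1/\sqrt2)$. The auxiliary isosceles triangle $u_2cp_0$ has base $O(\eta)$ and legs $\pi/2-O(\eta)$, so its base angles are $\pi/2-O(\eta^2)$. Also $\angle u_2cu_2'=\pi/2+2\sigma+O(\eta^2)$. Summing the angles around $c$ gives
\[
\angle p_0cp_0'=\pi/2-2\sigma+O(\eta^2),
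\]
so $cp_0p_0'$ is acute.

\emph{Step 2. The strip.} For $1\le j<k$, place $p_j$ in the quarter with $|bp_j|=|bp_0|$ and $\tan|cp_j|=4^j\eta$. Place $z_j$ on the vertical circle, on the side of $c$ toward $Z$, with $\tan|cz_j|=4^j\eta/2$. Let $R$ be the geodesic ray leaving $b$ at angle $\pi/4+\sigma$ north of east, where east means increasing longitude. Let $z_k$ be its first intersection with the vertical circle. Then $z_k=Z+O(\sigma)$, and $\tan|cz_k|\sim\sqrt2=4^k\eta/2$.

We have $\ip cb=O(\eta)$ and $\ip{p_j}b=\ip cb+O(\eta\sigma)$. So the direction from $c$ to $p_j$ is orthogonal to $b$ up to $O(\eta)$, uniformly in $j<k$. Consider the gnomonic chart centered at $c$. Up to a uniform relative error $o(1)$, the points $p_0,z_1,p_1,\dots,p_{k-1},z_k$ lie alternately on two rays at angle $\pi/4$, and the radius doubles at each step.

In the exact model, three consecutive points are represented by vectors
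\[
(\tfrac r2\,\xi,1),\qquad(r\,\xi^*,1),\qquad(2r\,\xi,1),
\]
where $\xi,\xi^*$ are unit vectors with $\ip\xi{\xi^*}=1/\sqrt2$, and $r\le1$. The homogeneous form of \eqref{e:acute} is $\ip xx\ip yz-\ip xy\ip xz>0$. At the three vertices its left side equals, respectively,
\[
\tfrac34(\sqrt2-1)\,r^2,\qquad\bigl(2-\tfrac54\sqrt2\bigr)r^2+\tfrac12r^4,\qquad\bigl(3-\tfrac34\sqrt2\bigr)r^2 .
\]
Each exceeds $r^2/5$, and the errors change each by $o(r^2)$. So $z_jp_{j-1}p_j$ and $p_jz_jz_{j+1}$ are acute for $1\le j<k$.

The faces $bp_{j-1}p_j$ with $j<k$ are isosceles, with apex angles less than $\pi/4$. The face $z_1p_0p_0'$ is isosceles, and the tangent of half its apex angle tends to $1/(2\sqrt2-1)<1$.

\emph{Step 3. The end of the strip.} Let $p_k$ be the foot of the perpendicular from $p_{k-1}$ to $R$. Then $p_k\to Q$. By \eqref{e:four}, the number $s=\cot|bp_k|$ equals $\cot|bp_{k-1}|/\cos\angle p_{k-1}bp_k$. So it lies between $\eta/2$ and $2\eta$.

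Place $a$ on the equator near $b$, with $|ap_k|=|bp_k|$. Then $a$ is east of $b$, and both $|ab|$ and $\mu=\angle ap_kb$ are $O(h)$. The face $abp_k$ is isosceles with small apex angle. Place $m$ on the equator east of $a$, so that
\[
\angle ap_km=\angle mp_kz_k=(\pi-\mu)/2 .
\]
We have $\angle p_kam=\pi/4+\sigma+O(h)$ and $\angle bap_k=\pi/2-O(h)$. Hence $\angle ba\bar b=\pi/2-2\sigma+O(h)$, and $ab\bar b$ is acute.

Formula \eqref{e:four} in the triangle $ap_km$ gives $\cot|am|\sim s/\sqrt2$. Since $s>\cos\angle p_kam\,\cot|am|$, this triangle is acute at $m$, and hence acute. Moreover $m$ has longitude $3\pi/4-\nu$, where $\nu\sim s/\sqrt2\gg\sigma$. Therefore
\[
\ip{z_k}{\bar z_k}-\ip{z_k}{m}^2=\tfrac13-\tfrac23\cos^2(\tfrac\pi4+\nu)+O(\sigma)=\tfrac13\sin2\nu+O(\sigma)>0 .
\]
So $mz_k\bar z_k$ is acute. The face $mp_kz_k$ is acute at $p_k$, and its other angles tend to $\pi/4$ and $\pi/3$.

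The faces $bp_{k-1}p_k$ and $z_kp_{k-1}p_k$ have right angles at $p_k$. Their other angles are acute, since their legs are shorter than $\pi/2$. Move $p_k$ away from $p_{k-1}$ along the great circle joining them. If the move is small enough, both right angles become acute and all the strict inequalities persist.

\emph{Step 4. The pentagon.} Now fix $k$. Place $n_1$ very close to $c$, on the side of $cp_0$ toward $u_2$, with $|p_0n_1|=|p_0c|$. The segment $cn_1$ makes an angle close to $\pi/4$ with the arc from $c$ to $e_1$. So $n_1$ is farther from $N$ than $c$ is, and it has a small positive longitude $\varphi$. Give $n_0$ longitude $0$ and the same latitude as $n_1$. Place $u_1$ on the equator at longitude $\varphi/2$.

The faces $cn_1p_0$, $n_0n_1u_1$ and $n_0u_1u_1'$ are isosceles with small apex angles. The face $n_1p_0u_2$ is as close as we wish to the acute triangle $cp_0u_2$. In $n_1u_1u_2$, the foot of $n_1$ lies in the opposite side, and the angle at $n_1$ is close to $\pi/4$. In $cn_0n_1$, the angle at $n_0$ is a base angle of the isosceles triangle $Nn_0n_1$, and the other two angles are close to $\pi/4$. So all faces are acute.

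\emph{Step 5. Embedding.} By construction, the two faces at each edge lie on opposite sides of it. So the total angle at each vertex is a positive multiple of $2\pi$. Every vertex outside the orbit of $b$ has degree at most $8$, and hence total angle less than $4\pi$. At $b$, the fan contributes $\pi/4+o(1)$ and there are four other faces. Thus every total angle is $2\pi$. The map $L_k\to\Sph$ is then a covering, hence a homeomorphism. The ten vertices converge to their targets by construction.
\end{proof}

\subsection{Proof of Theorems~\ref{th:sym} and~\ref{th:main}(3)}

Fix $\delta$ small enough for Lemma~\ref{lem:barrier}. For large $k$, that lemma shows that $\epsilon$ does not take the value $\delta$ on $\MM(L_k)^G$. By Lemma~\ref{lem:exist}, it takes a smaller value. In particular $L_k$ has an acute realization, so it is flag no-square by \cite[Corollary 1.4]{KW}.

Lemma~\ref{lem:geom} now provides a geometric point $T\in\MM(L_k)^G$. It satisfies
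\[
\ip am=h_ah_m\ge h_ah_b\cdot h_mh_{p_k}=\ip ab\ip m{p_k}.
\]
If $\epsilon(T)\le\delta$, then the left side is $O(\delta)$ and the right side is $1/\sqrt2+O(\delta)$. So $\epsilon(T)>\delta$, provided $\delta$ is small. Hence $\MM(L_k)^G$ is disconnected, which proves Theorem~\ref{th:sym}.

The space $\MM(L_k)$ is a smooth manifold, being the quotient of the open set $\mathcal{A}(L_k)\subseteq(\Sph)^V$ by the free action of $O(3)$. The group $G$ acts on it smoothly, by relabeling vertices. By Theorem~\ref{th:smith}, its reduced $\mathbb{F}_2$-homology is non-zero. This proves Theorem~\ref{th:main}(3).\qed

\medskip
The geometric realizations of $L_k$ are parametrized by the point $O$ in the proof of Lemma~\ref{lem:geom}, which ranges over the interior of a convex polyhedron. They form a contractible subset, so $\MM(L_k)$ does not deformation retract onto them.

\section{Further questions}\label{s:further}

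Smith theory does not say in which degree the homology of $\MM(L_k)$ appears, and the barrier of Lemma~\ref{lem:barrier} uses the symmetry. So the connectedness question of Kim and Walsh \cite[Question 10.2]{KW}, read up to reflection, remains open. Theorem~\ref{th:sym} rules out any proof of connectedness by paths that respect the symmetries of $L$.

\begin{question}
Is $\MM(L)$ connected for every flag no-square triangulation $L$ of $\Sph$? Which homotopy types occur?
\end{question}

One closed surface is covered by neither (2) nor (3) of Theorem~\ref{th:main}.

\begin{question}
If $L$ triangulates the projective plane and $\widetilde L$ is flag no-square, must $\MM(L)$ be contractible?
\end{question}

\begin{thebibliography}{99}

\bibitem{Andreev} E.~M. Andreev, \emph{Convex polyhedra in Loba\v{c}evski\u{\i} spaces}, Mat. Sb. \textbf{81(123)} (1970), 445--478.

\bibitem{BCH} E.~D. Bloch, R.~Connelly and D.~W. Henderson, \emph{The space of simplexwise linear homeomorphisms of a convex $2$-disk}, Topology \textbf{23} (1984), 161--175.

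\bibitem{Brown} K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{Cerf} J.~Cerf, \emph{A proof of Cairns' conjecture about geodesic triangulations of the $2$-sphere}, preprint (2026), arXiv:2609.10586.

\bibitem{CL} B.~Chow and F.~Luo, \emph{Combinatorial Ricci flows on surfaces}, J. Differential Geom. \textbf{63} (2003), 97--129.

\bibitem{CM} Y.~Colin de Verdi\`ere and A.~Marin, \emph{Triangulations presque \'equilat\'erales des surfaces}, J. Differential Geom. \textbf{32} (1990), 199--207.

\bibitem{EL} J.~Erickson and P.~Lin, \emph{Planar and toroidal morphs made easier}, arXiv:2106.14086.

\bibitem{GT} S.~Gonnord and N.~Tosel, \emph{Calcul diff\'erentiel}, Ellipses, 1998.

\bibitem{Illman} S.~Illman, \emph{Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group}, Math. Ann. \textbf{233} (1978), 199--220.

\bibitem{KW} S.~Kim and G.~S. Walsh, \emph{Coxeter groups, hyperbolic cubes, and acute triangulations}, J. Topol. \textbf{9} (2016), 117--142. Numbering follows arXiv:1306.6025.

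\bibitem{LRWZ} Y.~Luo, Z.~Rao, T.~Wu and X.~Zhu, \emph{Spaces of geodesic triangulations are cells}, arXiv:2204.10833.

\bibitem{LWZ1} Y.~Luo, T.~Wu and X.~Zhu, \emph{The deformation space of geodesic triangulations and generalized Tutte's embedding theorem}, arXiv:2105.00612.

\bibitem{LWZ2} Y.~Luo, T.~Wu and X.~Zhu, \emph{The deformation spaces of geodesic triangulations of flat tori}, arXiv:2107.05159.

\bibitem{LWZ3} Y.~Luo, T.~Wu and X.~Zhu, \emph{The deformation space of Delaunay triangulations of the sphere}, arXiv:2202.06402.

\bibitem{Maehara} H.~Maehara, \emph{Plane graphs with straight edges whose bounded faces are acute triangles}, J. Combin. Theory Ser. B \textbf{88} (2003), 237--245.

\bibitem{MR} A.~Marden and B.~Rodin, \emph{On Thurston's formulation and proof of Andreev's theorem}, in Computational methods and function theory, Lecture Notes in Math. 1435, Springer, 1990, 103--115.

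\bibitem{RHD} R.~K.~W. Roeder, J.~H. Hubbard and W.~D. Dunbar, \emph{Andreev's theorem on hyperbolic polyhedra}, Ann. Inst. Fourier \textbf{57} (2007), 825--882.

\bibitem{Thurston} W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1980.

\end{thebibliography}

\end{document}
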